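\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[Flip Combinatorial Invariance in all lengths]{Monotone Flip Combinatorial Invariance\\ and simply laced Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flip Combinatorial Invariance predicts that combinatorially isomorphic flipclasses of Weyl groups contain equally many increasing paths. It has been verified by computer up to length $6$, and up to length $7$ in type $A$. We prove it in every length, in types $A$, $D$ and $E$, for the combinatorial isomorphisms that respect Bruhat order. Hence an isomorphism of Bruhat intervals in these types preserves the contribution of each single flipclass to the $\widetilde R$-polynomial. The proof needs no computer. It rests on a criterion, valid in all Coxeter groups, that involves only paths of length at most $4$.
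\end{abstract}

\maketitle

\section{Introduction}

To two elements $u\leq v$ of a Coxeter group, Kazhdan and Lusztig \cite{KL} attach a polynomial $P_{u,v}$. The Combinatorial Invariance Conjecture of Lusztig and Dyer says that the abstract poset $[u,v]$ determines $P_{u,v}$ or, equivalently, that it determines the polynomial $\widetilde R_{u,v}$. After many partial results, among them the case of the coefficient of $q$ in $P_{u,v}$ (\cite{Pa}, \cite{BGL}), a proof for all Coxeter groups has appeared in a recent preprint of OpenAI \cite{O}. That proof uses sheaves on moment graphs and the Elias--Williamson theorem.

By a formula of Dyer \cite{Dy93}, the coefficient of $q^h$ in $\widetilde R_{u,v}$ counts the paths of length $h$ from $u$ to $v$ in the Bruhat graph that are increasing for a reflection ordering. Esposito and Marietti \cite{EM} for symmetric groups, and Esposito, Marietti and Stella \cite{EMS} in general, split the paths of length $h$ into \emph{flipclasses}. Writing $c(F)$ for the number of increasing paths in a flipclass $F$ of a finite Coxeter group, one has
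\begin{equation}\label{eq:sum}
[q^h]\widetilde R_{u,v}=\sum_F c(F),
\end{equation}
with $F$ running over the $h$-flipclasses from $u$ to $v$. They expect each summand to be a combinatorial invariant.

\begin{con}[Flip Combinatorial Invariance, {\cite[Conjecture~1.4]{EMS}}]\label{con:fci}
If $F$ and $F'$ are combinatorially isomorphic flipclasses of Weyl type, then $c(F)=c(F')$.
\end{con}

The main theorem of \cite{EMS} establishes this for dihedral flipclasses and, by a large computation, for $h\leq 6$, and for $h\leq 7$ in type $A$. Esposito, Marietti and Paolini \cite{EMP} prove it in every length when $c(F)=1$, and conjecture that $c(F)$ depends only on the \emph{flipgraph} of $F$, the graph whose edges record the flips. The theorem of \cite{O} concerns the sum \eqref{eq:sum} and does not separate its terms.

\bigskip
In this paper we remove the bound on $h$ in all simply laced types, with no restriction on $c(F)$, under one assumption on the isomorphism. A combinatorial isomorphism is a bijection $\varepsilon$ between the sets of group elements visited by the two flipclasses. We call it \emph{monotone} if $x<y$ in Bruhat order implies $\ell(\varepsilon(x))<\ell(\varepsilon(y))$. This holds if $\varepsilon$ preserves Bruhat order, and also if it preserves differences of lengths. In particular, it holds for every isomorphism of flipclasses that comes from an isomorphism of intervals.

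Very little of this assumption is used. In simply laced type, two consecutive flips generate cycles of length $4$, $6$, $8$ or $10$ in the flipgraph. Each cycle of length $10$ has a distinguished edge, which we call its \emph{apex}, and we only need the apexes to be preserved.

Our results are the following (see Definitions~\ref{def:linear} and~\ref{def:apex} for linear isomorphisms and apexes, and Section~\ref{sec:prel} for the other terms).

\begin{thm}\label{thm:main}
Let $F$ and $F'$ be flipclasses of any length.
\begin{enumerate}
\item[(i)] Suppose that $F$ and $F'$ are of simply laced type. Then $c(F)=c(F')$ if there exists
\begin{itemize}
\item a monotone combinatorial isomorphism from $F$ to $F'$ or, more generally,
\item an isomorphism of their flipgraphs that preserves apexes.
\end{itemize}
\item[(ii)] Let $F$ and $F'$ belong to arbitrary Coxeter groups. Suppose that an isomorphism of their flipgraphs is linear on all segments of length at most $4$. Then it is linear, and $F$ and $F'$ have the same number of increasing paths for all geometric reflection orderings of the two groups. In finite type, the same holds for all reflection orderings.
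\end{enumerate}
\end{thm}

The proof has three parts. A flip replaces two roots by linear combinations of them, and this puts a matrix on each edge of the flipgraph. An isomorphism is linear if it matches these matrices up to unitriangular changes of basis. We first show that linearity propagates from length $4$ to every length. We then show, by crossing the walls of a hyperplane arrangement, that linear isomorphisms preserve the number of increasing paths. Finally, we prove that in simply laced type and length at most $4$ the apexes are the only obstruction to linearity. This last part needs only four flipclasses of $S_4$, listed in Table~\ref{table}.

For Bruhat intervals, we obtain that \eqref{eq:sum} is invariant term by term. In simply laced Weyl groups this refines the theorem of \cite{O}, which we do not use.

\begin{cor}\label{cor:main}
Let $\varepsilon:[u,v]\to[u',v']$ be a poset isomorphism between Bruhat intervals of simply laced Weyl groups. For every $h$, the map $\varepsilon$ induces a bijection from the $h$-flipclasses from $u$ to $v$ to those from $u'$ to $v'$, and $c(\varepsilon(F))=c(F)$ for each flipclass $F$.
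\end{cor}

We do not prove Conjecture~\ref{con:fci} in full. Isomorphisms that move an apex are not covered, and in types $B$ and $F_4$ we obtain only the criterion in Theorem~\ref{thm:main}(ii).

\medskip
Section~\ref{sec:prel} fixes the notation and states the results that we quote. Sections~\ref{sec:linear} and~\ref{sec:count} treat arbitrary Coxeter groups and together prove Theorem~\ref{thm:main}(ii). Section~\ref{sec:polygons} describes the simply laced flipclasses of length $3$. Section~\ref{sec:fci} derives Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:main} from a statement on length $4$, which is proved in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:prel}

This section gathers the definitions and the known facts used later. Our reference for Coxeter groups is \cite{BB}. We write $[n]=\{1,\ldots,n\}$.

\subsection{Coxeter groups}
Let $W$ be a Coxeter group of finite rank, with length function $\ell$. Let $V$ be its geometric representation and $\Phi^+\subset V$ its set of positive roots. We normalize the bilinear form by $(\alpha,\alpha)=2$ for all roots, and denote by $t_\alpha$ the reflection in $\alpha$. Two distinct positive roots are linearly independent.

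The \emph{Bruhat graph} $B(W)$ has an edge $x\to t_\alpha x$, with \emph{label} $\alpha\in\Phi^+$, whenever $\ell(t_\alpha x)>\ell(x)$, that is, whenever $x^{-1}\alpha\in\Phi^+$. Its transitive closure is Bruhat order. For a path $\Gamma=(x_0\to\cdots\to x_h)$, we denote by $\beta_i(\Gamma)$ the label of $x_{i-1}\to x_i$, and we regard
\[
\beta(\Gamma)=(\beta_1(\Gamma),\ldots,\beta_h(\Gamma))
\]
as a row vector with entries in $V$.

A subgroup $W'$ generated by reflections is canonically a Coxeter group, whose positive roots are the $\alpha\in\Phi^+$ with $t_\alpha\in W'$.

\begin{thm}[{\cite[Theorem~1.4 and Proposition~3.3]{Dy91}}]\label{thm:dyer}
$ $
\begin{enumerate}
\item For a reflection subgroup $W'$, the subgraph of $B(W)$ induced on a coset $W'x$ is isomorphic to $B(W')$ as a labelled directed graph.
\item A poset isomorphism between Bruhat intervals of finite Coxeter groups is an isomorphism of the directed graphs induced on them.
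\end{enumerate}
\end{thm}

\subsection{Reflection orderings}
A \emph{reflection ordering} is a total order $\prec$ on $\Phi^+$ in which every root that is a positive combination of two other positive roots lies between them. A path is \emph{increasing} if $\beta_1\prec\cdots\prec\beta_h$.

Let $\rho\in V^*$ be positive on the simple roots, and let $\lambda\in V^*$ be such that $\alpha\mapsto\lambda(\alpha)/\rho(\alpha)$ is injective on $\Phi^+$. Ordering $\Phi^+$ by this ratio gives a reflection ordering. We call such orderings \emph{geometric}.

\subsection{Flipclasses}
The paths of length $2$ with given endpoints are matched in pairs by a fixed-point free involution, the \emph{flip} \cite[Definition~3.3]{EMS}. In a simply laced Weyl group there are zero or two such paths, and the flip exchanges the two. For $i\in[h-1]$, the involution $f_i$ acts on paths of length $h$ by flipping the edges in positions $i$ and $i+1$. An \emph{$h$-flipclass} is an orbit of the group generated by $f_1,\ldots,f_{h-1}$. It is a finite set. Note that $f_if_j=f_jf_i$ if $|i-j|\geq2$.

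Let $W(F)$ be the group generated by the reflections in the labels of a flipclass $F$. Then $F$ is of \emph{finite type} if $W(F)$ is finite, of \emph{Weyl type} if $W(F)$ is a Weyl group, and of \emph{simply laced type} if $W(F)$ is a product of Weyl groups of types $A$, $D$ and $E$. We write $c_\prec(F)$ for the number of increasing paths of $F$.

\begin{pro}[\cite{EMS}]\label{pro:ems}
Let $F$ be a flipclass and $\Gamma\in F$.
\begin{enumerate}
\item The labels of $\Gamma$ in positions $i,i+1$ span the same plane as those of $f_i\Gamma$. Hence all labels of $F$ lie in the span of the labels of $\Gamma$.
\item The isomorphism in Theorem~\ref{thm:dyer}(1) identifies $F$ with a flipclass of $W(F)$.
\item If the labels of $F$ span a plane, then $c_\prec(F)=1$ for every reflection ordering.
\item If $F$ is of finite type, then $c_\prec(F)$ is independent of $\prec$. It is then denoted $c(F)$.
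\end{enumerate}
\end{pro}

In \cite{EMS}, see Proposition~2.1 and Lemma~3.13 for (1), Lemma~3.12 for (2), Lemma~4.1 and Proposition~4.6 for (3), and Proposition~6.7 for (4).

Let $F$ and $F'$ be $h$-flipclasses. An \emph{isomorphism of flipgraphs} is a bijection $\phi:F\to F'$ commuting with every $f_i$. A \emph{combinatorial isomorphism} is a bijection $\varepsilon$, from the set of elements on paths of $F$ to the set of elements on paths of $F'$, which induces an isomorphism of flipgraphs when applied to paths element by element.

Let $1\leq a\leq b\leq h$. Take an orbit of $\langle f_a,\ldots,f_{b-1}\rangle$ in $F$ and keep only the edges in positions $a,\ldots,b$. The result is a flipclass of length $b-a+1$. Following \cite{EMP}, we call it a \emph{segment} of $F$ in positions $[a,b]$. An isomorphism of flipgraphs restricts to is isomorphisms between segments. Segments of a flipclass of simply laced type are of simply laced type.

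\section{Linear isomorphisms of flipclasses}\label{sec:linear}

Here the Coxeter groups are arbitrary. We define linear isomorphisms and show that linearity can be tested in length $4$.

Let $F$ be an $h$-flipclass. By Proposition~\ref{pro:ems}(1), for each $\Gamma\in F$ and $i\in[h-1]$ there is a unique invertible $h\times h$ matrix $T_i(\Gamma)$ that agrees with the identity outside the diagonal block in positions $i,i+1$ and satisfies
\[
\beta(f_i\Gamma)=\beta(\Gamma)\,T_i(\Gamma).
\]
Its entry $(i+1,i)$ is nonzero, because $\beta_i(f_i\Gamma)\neq\beta_i(\Gamma)$. We have $T_i(f_i\Gamma)=T_i(\Gamma)^{-1}$. If $|i-j|\geq2$, then $T_i(f_j\Gamma)=T_i(\Gamma)$, and this matrix commutes with $T_j(\Gamma)$.

Fix an isomorphism of flipgraphs $\phi:F\to F'$. Primes refer to $F'$: thus $\beta'(\Gamma)=\beta(\phi\Gamma)$ and $T_i'(\Gamma)=T_i(\phi\Gamma)$. For a function $X$ from $F$ to the real $h\times h$ matrices, consider the condition
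\begin{equation}\tag{$E_i$}
X(\Gamma)\,T_i'(\Gamma)=T_i(\Gamma)\,X(f_i\Gamma)\qquad\text{for all }\Gamma\in F.
\end{equation}

\begin{defn}\label{def:linear}
A \emph{gauge} for $\phi$ is a function $U$ from $F$ to the upper unitriangular matrices that satisfies $(E_i)$ for all $i\in[h-1]$. We say that $\phi$ is \emph{linear} if it has a gauge.
\end{defn}

A linear isomorphism need not preserve the angles between labels, nor the group $W(F)$. If $U$ is a gauge, its diagonal block $U_{[a,b]}$ is a gauge on each segment in positions $[a,b]$. So a linear isomorphism is linear on all segments.

\begin{lem}\label{lem:vanish}
Let $h\geq2$. Each of the following implies $X=0$.
\begin{enumerate}
\item $X$ satisfies $(E_1)$ and vanishes outside the first row.
\item $X$ satisfies $(E_{h-1})$ and vanishes outside the last column.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the second row of the left side of $(E_1)$ is zero, and that of the right side is a nonzero multiple of the first row of $X(f_1\Gamma)$. In (2), column $h-1$ of the right side of $(E_{h-1})$ is zero, and that of the left side is a nonzero multiple of the last column of $X(\Gamma)$.
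\end{proof}

\begin{lem}\label{lem:unique}
An isomorphism of flipgraphs has at most one gauge.
\end{lem}

\begin{proof}
This is clear for $h=1$. For $h\geq2$, two gauges have the same blocks in positions $[2,h]$, by induction. Their difference is then zero by Lemma~\ref{lem:vanish}(1).
\end{proof}

\begin{pro}\label{pro:extend}
Let $h\geq4$, and suppose that $\phi$ is linear on all segments of length $h-1$. There is a function $U$ from $F$ to the upper unitriangular matrices whose blocks $U_{[1,h-1]}$ and $U_{[2,h]}$ are the gauges of those segments, and such that the following hold.
\begin{enumerate}
\item If $h\geq5$, then $U$ is a gauge.
\item If $h=4$, then $U$ satisfies $(E_1)$ and $(E_3)$, and the two sides of $(E_2)$ can differ only in the entry $(1,4)$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{lem:unique}, the two prescribed blocks agree in positions $[2,h-1]$. They define all entries of $U$ except $U_{1h}$. Put
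\[
D_i(\Gamma)=U(\Gamma)T_i'(\Gamma)-T_i(\Gamma)U(f_i\Gamma).
\]
However $U_{1h}$ is chosen, $D_i$ vanishes outside the first row if $i\geq2$, since $U_{[2,h]}$ is a gauge. Likewise $D_i$ vanishes outside the last column if $i\leq h-2$, since $U_{[1,h-1]}$ is a gauge.

We choose $U_{1h}$ so that $D_1=0$. On a segment in positions $[3,h]$, the function $\Gamma\mapsto U_{[3,h]}(f_1\Gamma)$ is also a gauge, so it equals $U_{[3,h]}$. Hence rows $3,\ldots,h$ of $D_1$ vanish, and $D_1(\Gamma)=0$ amounts to
\[
\begin{pmatrix}U_{1h}(\Gamma)\\U_{2h}(\Gamma)\end{pmatrix}
=T_1(\Gamma)_{[1,2]}\begin{pmatrix}U_{1h}(f_1\Gamma)\\U_{2h}(f_1\Gamma)\end{pmatrix}.
\]
As $T_1(\Gamma)_{21}\neq0$, the second equation can be solved for $U_{1h}(f_1\Gamma)$, and then the first gives $U_{1h}(\Gamma)$. We do this once for each pair $\{\Gamma,f_1\Gamma\}$. This suffices, because $D_1(\Gamma)=0$ is equivalent to $D_1(f_1\Gamma)=0$.

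If $D_i=0$ and $|i-j|\geq2$, then $D_j$ satisfies $(E_i)$. Indeed, with all matrices $T$ and $T'$ evaluated at $\Gamma$,
\begin{align*}
D_j(\Gamma)T_i'&=U(\Gamma)T_i'T_j'-T_jU(f_j\Gamma)T_i'\\
&=T_iU(f_i\Gamma)T_j'-T_iT_jU(f_jf_i\Gamma)=T_iD_j(f_i\Gamma).
\end{align*}
Taking $i=1$ and applying Lemma~\ref{lem:vanish}(1), we get $D_j=0$ for all $j\geq3$. This proves (2). If $h\geq5$, we may next take $i=h-1$ and $j=2$, and Lemma~\ref{lem:vanish}(2) gives $D_2=0$.
\end{proof}

Induction on $h$ yields the first assertion of Theorem~\ref{thm:main}(ii).

\begin{thm}\label{thm:local}
An isomorphism of flipgraphs is linear if and only if it is linear on all segments of length at most $4$. \qed
\end{thm}

\section{Number of increasing paths under a linear isomorphism}\label{sec:count}

The aim of this section is the following result. With Theorem~\ref{thm:local} and Proposition~\ref{pro:ems}(4), it proves Theorem~\ref{thm:main}(ii).

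\begin{thm}\label{thm:count}
Let $\phi:F\to F'$ be a linear isomorphism between flipclasses of arbitrary Coxeter groups. Then $c_\prec(F)=c_{\prec'}(F')$ for all geometric reflection orderings $\prec$ and $\prec'$.
\end{thm}

A gauge does not carry increasing paths to increasing paths. We therefore introduce a finer count that can be recovered from its jumps, and we compare the jumps. Counts of this kind, with a threshold on the first label, occur in \cite{Dy93} and \cite{Ka}. Recovering a function from its jumps is modelled on the wall-crossing formula for multi-polytopes in \cite{HM}.

\begin{defn}
A \emph{section} of an $h$-flipclass $F$ is a function $g=(g_1,\ldots,g_h)$ from $F$ to real row vectors such that $g(f_i\Gamma)=g(\Gamma)T_i(\Gamma)$ for all $\Gamma$ and $i$. The sections form a finite-dimensional vector space $\Sigma(F)$.
\end{defn}

Each $\lambda\in V^*$ gives a section $\lambda\beta$, with entries $\lambda(\beta_i(\Gamma))$. Fix $\rho$ and $\lambda$ defining a geometric ordering $\prec$. The \emph{slopes} of a section $g$ are the numbers
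\[
\theta_i(\Gamma)=\frac{g_i(\Gamma)}{\rho(\beta_i(\Gamma))},
\]
which are linear functions of $g$. We call \emph{walls} the hyperplanes $\theta_1(\Gamma)=0$ of $\Sigma(F)$, and \emph{ties} the hyperplanes $\theta_i(\Gamma)=\theta_{i+1}(\Gamma)$. The section $\lambda\beta$ lies on no tie. The section $\rho\beta$ lies on every tie and on no wall. So these are proper hyperplanes, and no wall is a tie. For $g$ on no wall and no tie, set
\[
N_F(g)=\big|\{\Gamma\in F:0<\theta_1(\Gamma)<\cdots<\theta_h(\Gamma)\}\big|.
\]

The proof of the next lemma adapts the braid move argument of \cite[Theorem~5.1]{EMS} to the space $\Sigma(F)$. For sections of the form $\lambda\beta$, compare also \cite[Section~4]{GGLL}.

\begin{lem}\label{lem:tie}
The number $N_F(g)$ depends only on the signs of the numbers $g_1(\Gamma)$, $\Gamma\in F$.
\end{lem}

\begin{proof}
The sections with prescribed signs form an open convex set. So it is enough to compare the two sides of a tie $H$ near a point $g\in H$ that lies on no wall and no other tie. These sides contain $g_\pm=g\pm\eta\,\lambda\beta$ for small $\eta>0$.

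Let $Y$ be the set of paths whose slopes for $g$ satisfy $0<\theta_1\leq\cdots\leq\theta_h$. Cut each $\Gamma\in Y$ into \emph{runs}, the maximal subpaths of constant slope. Then $N_F(g_+)$ counts the paths of $Y$ whose runs are increasing for $\prec$, and $N_F(g_-)$ counts those whose runs are increasing for the opposite ordering.

If $\theta_i(\Gamma)=\theta_{i+1}(\Gamma)$, then $f_i\Gamma$ has the same slopes as $\Gamma$, since $g$ and $\rho\beta$ are transformed by the same matrix. Hence flips inside runs partition $Y$ into classes, and each class is a product of segments, one for each run.

Consider a run with at least two edges. The functions $\theta_{i+1}(\Gamma)-\theta_i(\Gamma)$ along it all have kernel $H$, so they are proportional. Evaluating them on the sections that come from $V^*$, we see that the points $\beta_i/\rho(\beta_i)$ of the run lie on an affine line. So its labels span a plane. By Proposition~\ref{pro:ems}(1) and (3), its segment has exactly one increasing path for each reflection ordering. Therefore every class contributes $1$ to $N_F(g_+)$ and $1$ to $N_F(g_-)$.
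\end{proof}

We may thus regard $N_F$ as a function on the regions of the arrangement of walls. It is $0$ on the region where all $g_1(\Gamma)$ are negative. It is $c_\prec(F)$ on the region where they are all positive, as one sees by taking $g=(\lambda+K\rho)\beta$ with $K$ large. We call \emph{positive} the side of a wall that contains the latter region.

\begin{lem}\label{lem:jump}
Let $h\geq2$, and let $g$ lie on a wall $H$, on no other wall and on no tie. When $H$ is crossed at $g$ towards its positive side, $N_F$ increases by
\[
\sum_R N_R(g_2,\ldots,g_h),
\]
where $R$ runs over the segments in positions $[2,h]$ on which $g_1$ vanishes.
\end{lem}

\begin{proof}
On a segment $R$ in positions $[2,h]$, the entry $g_1$ is constant and $(g_2,\ldots,g_h)$ is a section of $R$. Replacing $g$ with $g\pm\eta\,\rho\beta$ adds $\pm\eta$ to every slope. So the increase is the number of paths whose slopes for $g$ satisfy $0=\theta_1<\theta_2<\cdots<\theta_h$. This number is the stated sum.
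\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $U$ be the gauge of $\phi$, and define $N_{F'}$ from the data of $\prec'$. By the conditions $(E_i)$, the map $g\mapsto gU$ is an isomorphism from $\Sigma(F)$ to $\Sigma(F')$. It does not change $g_1$, so it matches the walls and their positive sides. We show by induction on $h$ that $N_F(g)=N_{F'}(gU)$ for every $g$ on no wall. The case $h=1$ is immediate.

Let $h\geq2$. Both functions vanish where all $g_1(\Gamma)$ are negative. Two adjacent regions share a boundary point $g$ that satisfies the hypothesis of Lemma~\ref{lem:jump} for both flipclasses. On a segment in positions $[2,h]$ where $g_1=0$, the last $h-1$ entries of $gU$ are $(g_2,\ldots,g_h)U_{[2,h]}$. By Lemma~\ref{lem:jump} and the inductive hypothesis, the two functions have the same jump at $g$. Hence they agree on all regions. On the region where all $g_1(\Gamma)$ are positive, this is the desired equality.
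\end{proof}

\begin{rmk}
Sections~\ref{sec:linear} and~\ref{sec:count} never use the length of the roots. So Theorem~\ref{thm:main}(ii) remains true if, before defining the matrices $T_i$, one multiplies the label of each edge of the Bruhat graph by an arbitrary positive number.
\end{rmk}

\section{Simply laced flipclasses of length three}\label{sec:polygons}

From now on, flipclasses are of simply laced type. We determine here which isomorphisms are linear in length $3$.

The Bruhat graphs of $A_1\times A_1$ and $A_2$ show that a flip acts on labels in one of the following ways:
\begin{equation}\label{eq:flips}
\begin{array}{ll}
(\alpha,\gamma)\leftrightarrow(\gamma,\alpha)&\text{with $\alpha$ and $\gamma$ orthogonal},\\[2pt]
(\alpha,\gamma)\leftrightarrow(\gamma,\alpha+\gamma)\quad\text{or}\quad(\gamma,\alpha)\leftrightarrow(\alpha+\gamma,\gamma)&\text{with $\alpha+\gamma$ a root}.
\end{array}
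\end{equation}
In every case $\beta_i(f_i\Gamma)=\beta_{i+1}(\Gamma)+\kappa\beta_i(\Gamma)$ for some integer $\kappa$, that is, $T_i(\Gamma)_{i+1,i}=1$.

In a $3$-flipclass, the flips $f_1$ and $f_2$ alternate along a cycle of $2k$ paths. We view it as a \emph{polygon}, whose $k$ \emph{corners} are the pairs $\{\Gamma,f_2\Gamma\}$ and whose $k$ \emph{sides} are the pairs $\{\Gamma,f_1\Gamma\}$. We number the corners $C_j$ and the sides $S_j$ by $j\in\mathbb Z/k$, with $S_j$ joining $C_j$ to $C_{j+1}$. The two paths of $C_j$ have the same first label $a_j$, and the two paths of $S_j$ have the same last label $b_j$.

The \emph{sign} of a pair $\{\Gamma,f_i\Gamma\}$ is the scalar product of $\beta_i(\Gamma)$ and $\beta_i(f_i\Gamma)$. It is $-1$, $0$ or $1$. Thus every corner and every side has a sign.

\begin{table}[ht]
\caption{The squares and the pentagons. A path is given by its labels, with $ij$ standing for the root of the transposition $(i\,j)$. Row $j$ lists the two paths of $S_j$, the first in $C_j$ and the second in $C_{j+1}$, followed by the signs of $C_j$ and $S_j$.}\label{table}
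\centering
\small
\begin{tabular}{c||cc|r|r||cc|r|r}
$j$&\multicolumn{2}{c|}{from $2143$ to $4231$}&$C_j$&$S_j$&\multicolumn{2}{c|}{from $1324$ to $3412$}&$C_j$&$S_j$\\
\hline
$0$&$(14,13,24)$&$(13,34,24)$&$0$&$1$&$(12,23,24)$&$(13,12,24)$&$-1$&$1$\\
$1$&$(13,23,34)$&$(23,12,34)$&$-1$&$1$&$(13,24,14)$&$(24,13,14)$&$-1$&$0$\\
$2$&$(23,34,12)$&$(24,23,12)$&$0$&$1$&$(24,34,13)$&$(34,23,13)$&$-1$&$1$\\
$3$&$(24,12,13)$&$(14,24,13)$&$-1$&$1$&$(34,12,23)$&$(12,34,23)$&$-1$&$0$\\
\hline\hline
$j$&\multicolumn{2}{c|}{from $1234$ to $3421$}&$C_j$&$S_j$&\multicolumn{2}{c|}{from $2134$ to $4321$}&$C_j$&$S_j$\\
\hline
$0$&$(23,34,13)$&$(34,24,13)$&$-1$&$-1$&$(34,13,24)$&$(13,14,24)$&$0$&$-1$\\
$1$&$(34,13,24)$&$(13,14,24)$&$0$&$-1$&$(13,24,12)$&$(24,13,12)$&$1$&$0$\\
$2$&$(13,24,12)$&$(24,13,12)$&$1$&$0$&$(24,12,23)$&$(14,24,23)$&$1$&$1$\\
$3$&$(24,12,23)$&$(12,14,23)$&$1$&$-1$&$(14,23,34)$&$(23,14,34)$&$1$&$0$\\
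$4$&$(12,23,14)$&$(23,13,14)$&$0$&$-1$&$(23,34,13)$&$(34,24,13)$&$1$&$-1$
\end{tabular}
\end{table}

\begin{lem}\label{lem:list}
Let $R$ be a polygon with $k$ corners, regarded as a flipclass of $W(R)$. Then $2\leq k\leq5$, and the following hold.
\begin{enumerate}
\item If $k=2$, then $R$ consists of the four maximal chains of the Weyl group of type $A_2$.
\item If $k\geq3$, the labels of any path, as well as any three consecutive roots $a_j$, form a basis of the span of the labels.
\item If $k\geq4$, then $W(R)\cong S_4$ and, up to the diagram automorphism, $R$ appears in Table~\ref{table}.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{pro:ems}(1), the rank of $W(R)$ is at most $3$. If it is smaller than $3$, then $W(R)$ is of type $A_2$ and $R$ is as in (1).

Suppose the rank is $3$. The labels of any $\Gamma\in R$ are then a basis. By \eqref{eq:flips}, the first labels of $\Gamma$, $f_1\Gamma$ and $f_1f_2\Gamma$ arise from this basis by a unitriangular substitution. Hence $k\geq3$ and (2) holds. If $W(R)$ is reducible, then $R$ has six paths and $k=3$.

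It remains to consider flipclasses from $u$ to $v$ in $S_4$ with $vu^{-1}$ a $4$-cycle. Here $\ell(v)-\ell(u)$ is $3$ or $5$. Distinct corners use distinct edges leaving $u$, and distinct sides use distinct edges entering $v$.

Let $\ell(v)-\ell(u)=3$. In $S_4$, the elements $1324$ and $2143$ have four upper covers, and all others have fewer. Dually, $4231$ and $3412$ have four lower covers, and all others have fewer. So either $k=3$, or $R$ is one of the two squares in the table.

Let $\ell(v)-\ell(u)=5$. Up to the diagram automorphism, $(u,v)$ is $(1234,3421)$ or $(2134,4321)$. In each case five edges leave $u$ within $[u,v]$, so at most ten paths of length $3$ join $u$ to $v$. The table lists ten, and they form one flipclass.
\end{proof}

The diagram automorphism acts on roots by an isometry, so the next lemma can be read off from the table.

\begin{lem}\label{lem:table}
Number the corners and the sides as in Table~\ref{table}.
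\begin{enumerate}
\item In a square, the linear relations among the $a_j$ are the multiples of $a_0-a_1+a_2-a_3=0$. No corner has sign $1$. Two opposite sides have sign $1$, and the other two both have sign $1$ or both have sign $0$.
\item In a pentagon, the linear relations among the $a_j$ are spanned by $a_2=a_4+a_0$ and $a_3=a_1+a_0$. Moreover, $b_4=b_1+b_2$ and $b_0=b_2+b_3$.
\item In a pentagon, $C_1,\ldots,C_4$ have nonnegative signs, and $C_0$ does not have sign $1$. Both sides at a corner of sign $0$ have sign $-1$. At a corner of sign $1$, the sign of the side farther from $C_0$ exceeds that of the other side by $1$.
\item Let $S_j$ be a side of nonnegative sign in a pentagon, and let $\gamma,\bar\gamma$ be the second labels of its two paths. Then $(b_j,\gamma)=-(b_j,\bar\gamma)\neq0$. \qed
\end{enumerate}
\end{lem}

Up to scalars, the $a_j$ of a pentagon satisfy only two relations with three terms, and only $a_0$ occurs in both. So $C_0$ is determined by the linear relations among the first labels.

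\begin{defn}\label{def:apex}
The corner $C_0$ is the \emph{apex} of the pentagon. An isomorphism of flipgraphs \emph{preserves apexes} if, on every segment of length $3$ that is a pentagon, it maps the apex to the apex.
\end{defn}

The apex is also visible in Bruhat order.

\begin{lem}\label{lem:order}
Consider a pentagon from $u$ to $v$ in a Coxeter group $W$. Let $u\to x_j$ be the first edge of the paths of $C_j$, and $y_j\to v$ the last edge of the paths of the opposite side $S_{j+2}$. Then $x_j<y_j$ for $j=0,1,4$, and $x_j>y_j$ for $j=2,3$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:dyer}(1), a relation in the Bruhat order of the reflection subgroup $S_4$ gives a relation in the Bruhat order of $W$. For $j=0,\ldots,4$, the two pentagons in the table give
\[
\begin{array}{lllll}
1324<3412,&1243<2431,&3214>3124,&1432>1423,&2134<3241;\\
2143<4231,&2314<3421,&4132>4123,&2431>2341,&3124<4312.
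\end{array}
\]
The diagram automorphism preserves Bruhat order, so this covers all pentagons.
\end{proof}

\begin{pro}\label{pro:three}
An isomorphism of flipgraphs between $3$-flipclasses of simply laced type is linear if and only if it preserves apexes.
\end{pro}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard column vectors. For a path $\Gamma$, set
\[
p=e_1,\quad q=T_1(\Gamma)e_1,\quad r=T_2(\Gamma)T_1(f_2\Gamma)e_1,\quad s=T_1(\Gamma)T_2(f_1\Gamma)T_1(f_2f_1\Gamma)e_1.
\]
Multiplication by $\beta(\Gamma)$ sends $r,p,q,s$ to the first labels of four consecutive corners. The matrix $M(\Gamma)=(p\mid q\mid r)$ is upper unitriangular by \eqref{eq:flips}, and
\[
T_1(\Gamma)M(f_1\Gamma)=(q\mid p\mid s),\qquad T_2(\Gamma)M(f_2\Gamma)=(p\mid r\mid q).
\]
Suppose that, for every $\Gamma$, the coordinates of $s$ in the basis $p,q,r$ equal those of $s'$ in the basis $p',q',r'$. Then these formulas show that $U(\Gamma)=M(\Gamma)M'(\Gamma)^{-1}$ is a gauge. Conversely, a gauge fixes $e_1$, so it sends $p',q',r',s'$ to $p,q,r,s$, and the coordinates agree.

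If $k\geq3$, Lemma~\ref{lem:list}(2) shows that these coordinates express each $a_j$ in terms of the three preceding ones, and these relations span all relations among the $a_j$. So the isomorphism is linear if and only if it preserves the linear relations among the $a_j$. For a triangle there are no relations. By Lemma~\ref{lem:table}, the condition always holds for a square, and it holds for a pentagon exactly when the apex is preserved.

Let $k=2$, and let $\alpha,\gamma$ be the simple roots of $A_2$. If $\Gamma$ has labels $(\alpha,\gamma,\alpha)$, then $f_1\Gamma$, $f_2f_1\Gamma$ and $f_2\Gamma$ have labels $(\gamma,\alpha+\gamma,\alpha)$, $(\gamma,\alpha,\gamma)$ and $(\alpha,\alpha+\gamma,\gamma)$. One finds $q=e_2$, $r=e_2+e_3-e_1$ and $s=e_3$, so $s=r+p-q$. Passing to $f_1\Gamma$ exchanges the roles of $p,r$ and $q,s$, which leaves this identity unchanged. Exchanging $\alpha$ and $\gamma$ gives the two remaining paths. So the coordinates of $s$ are the same for all four paths, and every isomorphism is linear.
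\end{proof}

\section{Flip Combinatorial Invariance in simply laced type}\label{sec:fci}

We now assemble the previous results. The missing step is that no new obstruction to linearity arises in length $4$.

\begin{thm}\label{thm:four}
An isomorphism of flipgraphs between $4$-flipclasses of simply laced type is linear as soon as it is linear on all segments of length $3$.
\end{thm}

Section~\ref{sec:four} is devoted to its proof. We first draw the consequences.

\begin{thm}\label{thm:apex}
Let $h\geq3$. An isomorphism of flipgraphs between $h$-flipclasses of simply laced type is linear if and only if it preserves apexes.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:three}, preserving apexes is equivalent to being linear on all segments of length $3$. Now apply Theorem~\ref{thm:four} and Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $h\leq2$, then $c(F)=c(F')=1$. Let $h\geq3$. An isomorphism of flipgraphs that preserves apexes is linear by Theorem~\ref{thm:apex}. Hence $c(F)=c(F')$ by Theorem~\ref{thm:count} and Proposition~\ref{pro:ems}(4).

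It remains to see that a monotone combinatorial isomorphism $\varepsilon$ preserves apexes. Consider a pentagon among the segments of $F$. With the notation of Lemma~\ref{lem:order}, we have $\ell(\varepsilon(x_j))>\ell(\varepsilon(y_j))$ exactly for $j=2,3$. By the same lemma applied in $F'$, the images of $C_2$ and $C_3$ are the two corners farthest from the apex. So the image of $C_0$ is the apex.
\end{proof}

\begin{rmk}
The argument only requires the segments of length at most $4$ to be of simply laced type. For geometric reflection orderings, Theorem~\ref{thm:main}(i) therefore holds for all flipclasses with this property, whether or not $W(F)$ is finite.
\end{rmk}

\subsection{Consequences for Bruhat intervals}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:dyer}(2), the map $\varepsilon$ is an isomorphism of directed graphs. In a simply laced Weyl group, the flip of a path of length $2$ is the only other such path with the same endpoints. So $\varepsilon$ commutes with flips and induces a bijection between flipclasses. It restricts to a monotone combinatorial isomorphism from $F$ to $\varepsilon(F)$, and Theorem~\ref{thm:main}(i) applies.
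\end{proof}

Summing over flipclasses in \eqref{eq:sum} gives $\widetilde R_{u,v}=\widetilde R_{u',v'}$, for intervals of any length.

\begin{rmk}
Let $J\subseteq[h-1]$. An orbit of $\langle f_i:i\in J\rangle$ in $F$ is a product of segments. The number of its paths with $\beta_i\prec\beta_{i+1}$ for all $i\in J$ is the product of the values of $c$ on these segments. Applying Theorem~\ref{thm:main}(i) to the segments and using inclusion--exclusion, we see that $F$ and $F'$ have equally many paths with each given descent set. The same holds for $F$ and $\varepsilon(F)$ in Corollary~\ref{cor:main}.
\end{rmk}

\subsection{The remaining cases of the conjecture}
A combinatorial isomorphism may move an apex. For instance, the nontrivial rotations of a pentagon are combinatorial automorphisms that are not linear. So Theorem~\ref{thm:apex} marks the exact reach of our method in simply laced type. Together with \cite{EMS}, it shows that a simply laced counterexample to Conjecture~\ref{con:fci} would have length at least $7$, and that every isomorphism between its two flipgraphs would move some apex.

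\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Let $\phi:F\to F'$ be as in the statement. By Proposition~\ref{pro:three}, it preserves apexes. Take $U$ as in Proposition~\ref{pro:extend}(2), and let $d(\Gamma)$ be the entry $(1,4)$ of
\[
U(\Gamma)T_2'(\Gamma)-T_2(\Gamma)U(f_2\Gamma).
\]
Then $d(\Gamma)=U_{14}(\Gamma)-U_{14}(f_2\Gamma)=-d(f_2\Gamma)$. We must prove that $d=0$.

We call \emph{lower polygons} the segments in positions $[1,3]$, and \emph{upper polygons} those in positions $[2,4]$. A \emph{hinge} is a pair $\{\Gamma,f_2\Gamma\}$. It is a corner of one lower polygon and a side of one upper polygon, with the same sign in both. Its sign in $F'$ may differ from its sign in $F$. A hinge is \emph{active} if $d\neq0$ on it, and a polygon is active if it contains an active hinge.

\subsection{A duality}
We first show that lower and upper polygons play symmetric roles. Regard $F$ as a flipclass of the simply laced Weyl group $W(F)$, with longest element $w_0$. The map $x\mapsto x^{-1}w_0$ reverses the edges of the Bruhat graph. It turns $\Gamma=(x_0\to\cdots\to x_4)$ into a path $\Gamma^*$ with
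\[
\beta_{5-i}(\Gamma^*)=x_{i-1}^{-1}\beta_i(\Gamma),\qquad (f_i\Gamma)^*=f_{4-i}\Gamma^*.
\]
The paths $\Gamma^*$ form a flipclass $F^*$ of simply laced type. Define $F'^*$ in the same way.

Let $\xi$ be a vector in the span of the roots, and let $m(\Gamma)$ be the column with entries $m_i=(\xi,x_{i-1}^{-1}\beta_i)$. Then $x_{i-1}\xi-x_i\xi=m_i\beta_i$. So $m_i\beta_i+m_{i+1}\beta_{i+1}$ is unchanged by $f_i$, which means that $m(\Gamma)=T_i(\Gamma)m(f_i\Gamma)$. As $\xi$ is arbitrary, we get
\[
T_{4-i}(\Gamma^*)=T_i(\Gamma)^*,\qquad\text{where } X^*=J\,(X^{-1})^{\mathsf T}J
\]
and $J$ is the antidiagonal permutation matrix.

The map $X\mapsto X^*$ is a group automorphism. It preserves upper unitriangular matrices and exchanges their blocks in positions $[1,3]$ and $[2,4]$, acting on them by the analogous map in size $3$. Hence the induced isomorphism $F^*\to F'^*$ is linear on segments of length $3$, and $\Gamma^*\mapsto U(\Gamma)^*$ has the properties in Proposition~\ref{pro:extend}(2). Active hinges correspond to active hinges, while lower and upper polygons are exchanged. We refer to this as \emph{duality}.

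\subsection{Active polygons}

\begin{lem}\label{lem:active}
An active polygon, lower or upper, is a square or a pentagon. In an active square, all four hinges are active. In an active lower pentagon, either $C_2$ and $C_4$ are both active, or $C_3$ and $C_1$ are both active.
\end{lem}

\begin{proof}
By duality, it is enough to treat lower polygons. Put $z(\Gamma)=\beta(\Gamma)U(\Gamma)e_4\in V$. For $i=1,2$ we have $T_i'(\Gamma)e_4=e_4$, so
\[
z(\Gamma)-z(f_i\Gamma)=\beta(\Gamma)\big(U(\Gamma)T_i'(\Gamma)-T_i(\Gamma)U(f_i\Gamma)\big)e_4.
\]
This is $0$ for $i=1$, and $d(\Gamma)\beta_1(\Gamma)$ for $i=2$. Adding these differences around a lower polygon gives a linear relation among its roots $a_j$, in which $a_j$ has nonzero coefficient exactly when $C_j$ is active. For $k\leq3$ the $a_j$ are linearly independent. For $k=4$ and $k=5$, apply Lemma~\ref{lem:table}(1) and (2).
\end{proof}

\begin{lem}\label{lem:nosquare}
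No square is active.
\end{lem}

\begin{proof}
By duality, we may suppose that an upper square $R$ is active. The paths of $F$ that belong to $R$ all have the same first label $\alpha$. Those in the $j$-th corner of $R$ have the same second label $\gamma_j$, and for them $\beta_1(f_1\Gamma)=\gamma_j+\kappa_j\alpha$ with $\kappa_j\in\mathbb Z$. The sign of $\{\Gamma,f_1\Gamma\}$ is then
\[
\mu_j=(\alpha,\gamma_j)+2\kappa_j.
\]
The $j$-th side of $R$ is a hinge $H_j$. It is a corner of a lower polygon $P_j$, and the two sides of $P_j$ at this corner have signs $\mu_j$ and $\mu_{j+1}$. Define $\gamma'_j$, $\kappa'_j$ and $\mu'_j$ likewise in $F'$, with the numbering carried over by $\phi$.

\smallskip
\emph{Step 1: two opposite hinges of $R$ have sign $1$ in both $F$ and $F'$.}
By Lemma~\ref{lem:active}, every $P_j$ is active, so it is a square or a pentagon. By Lemma~\ref{lem:table}(1), it is a pentagon whenever $H_j$ has sign $1$ in $F$ or in $F'$.

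Suppose that the claim fails. By Lemma~\ref{lem:table}(1) again, two opposite hinges have sign $1$ in $F$, while the other two have sign $0$ in $F$ and sign $1$ in $F'$. Thus all four $P_j$ are pentagons. Lemma~\ref{lem:table}(3), applied in $F$ to the two hinges of sign $0$, gives $\mu_j=-1$ for all $j$. Applied to a hinge $H_j$ of sign $1$, it gives $\mu_j\neq\mu_{j+1}$. This is a contradiction.

\smallskip
\emph{Step 2: we have $\sum_j(-1)^j(\kappa_j-\kappa_j')=0$.}
Renumber so that the hinges in Step~1 are $H_0$ and $H_2$. Then $P_0$ and $P_2$ are pentagons. By Lemma~\ref{lem:table}(3), the difference $\mu_0-\mu_1$ is $1$ or $-1$, according to which of the two sides of $P_0$ at $H_0$ is farther from the apex. Since $\phi$ preserves apexes, $\mu_0-\mu_1=\mu_0'-\mu_1'$. Similarly $\mu_2-\mu_3=\mu_2'-\mu_3'$. By Lemma~\ref{lem:table}(1), $\sum_j(-1)^j\gamma_j=0$ and $\sum_j(-1)^j\gamma'_j=0$. Therefore
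\[
2\sum_j(-1)^j\kappa_j=\sum_j(-1)^j\mu_j=\sum_j(-1)^j\mu'_j=2\sum_j(-1)^j\kappa'_j.
\]

\smallskip
\emph{Step 3: $d$ vanishes on $R$.}
Let $Z$ be the three-dimensional span of the labels of the square $\phi(R)$. By Step~2 and Lemma~\ref{lem:table}(1), there is a linear form $\psi$ on $Z$ with $\psi(\gamma_j')=\kappa_j-\kappa_j'$ for all $j$. For each path $\Gamma$ of $F$ belonging to $R$, define a linear form $\psi_\Gamma$ on $Z$ by
\[
\psi_\Gamma(\beta'_n(\Gamma))=U_{1n}(\Gamma),\qquad n=2,3,4.
\]
If $\Gamma$ lies in the $j$-th corner of $R$, the entry $(1,1)$ of $(E_1)$ reads $\kappa_j'+U_{12}(\Gamma)=\kappa_j$. So $\psi_\Gamma(\gamma_j')=\psi(\gamma_j')$.

For $i=2,3$ and $n=2,3,4$, the entry $(1,n)$ of $U(\Gamma)T_i'(\Gamma)-T_i(\Gamma)U(f_i\Gamma)$ equals
\begin{equation}\label{eq:psi}
(\psi_\Gamma-\psi_{f_i\Gamma})\big(\beta_n'(f_i\Gamma)\big).
\end{equation}
For $i=3$ these entries vanish, so $\psi_\Gamma$ depends only on the corner of $R$ containing $\Gamma$. We write $\psi_j$ for its value on the $j$-th corner. For $i=2$ they vanish when $n=2,3$, so $\psi_j$ and $\psi_{j+1}$ agree on the plane spanned by $\gamma_j'$ and $\gamma_{j+1}'$. It follows that $\psi_j$ agrees with $\psi$ on $\gamma'_{j-1},\gamma'_j,\gamma'_{j+1}$, which form a basis of $Z$. Hence $\psi_j=\psi$ for all $j$. Now \eqref{eq:psi} with $i=2$ and $n=4$ gives $d=0$ on $R$, so $R$ is not active.
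\end{proof}

\subsection{End of the proof}
Suppose that some hinge is active, and let $P$ be its lower polygon. By Lemmas~\ref{lem:active} and~\ref{lem:nosquare}, every active polygon is a pentagon. Statements (2)--(4) of Lemma~\ref{lem:table} are unchanged if the corners are numbered in the opposite direction from the apex. So, by Lemma~\ref{lem:active}, we may assume that the corners $C_2$ and $C_4$ of $P$ are active. Each of them is then a side of an upper pentagon, and has nonnegative sign by Lemma~\ref{lem:table}(3).

Let $\delta$ be the fourth label common to the paths of $F$ that belong to $P$. The two paths of $C_2$ have third labels $b_1$ and $b_2$. Lemma~\ref{lem:table}(4), applied to the upper pentagon through $C_2$, gives $(\delta,b_1)=-(\delta,b_2)$. By Lemma~\ref{lem:table}(2),
\[
(\delta,b_4)=(\delta,b_1+b_2)=0.
\]
The two paths of $C_4$ have third labels $b_3$ and $b_4$. Lemma~\ref{lem:table}(4), applied to the upper pentagon through $C_4$, gives $(\delta,b_4)\neq0$. This contradiction shows that no hinge is active. Hence $U$ is a gauge, and Theorem~\ref{thm:four} is proved. \qed

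\end{document}
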